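\documentclass[11pt,3p]{elsarticle}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\def\A{\mathbb{A}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bz{\mathbf{z}}

\begin{document}

\sloppy

\begin{frontmatter}

\title{Abelian Powers or Abelian Antipowers Are Unavoidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fici, Postic and Silva proved that paperfolding words contain abelian antipowers of every order, and asked whether an infinite word can avoid both abelian powers and abelian antipowers of large order. We prove that it cannot, whether the alphabet is finite or infinite. We also prove that a uniformly recurrent word over a finite alphabet contains abelian antipowers of every order if and only if its abelian complexity is unbounded. Both results remain true when the Parikh vector is replaced by a morphism into an arbitrary group. In a paperfolding word, abelian antipowers of every order start at every position, for almost every block length. In contrast, we construct a uniformly recurrent word with unbounded abelian complexity in which the abelian antipowers starting at any given position have bounded order.
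\end{abstract}

\begin{keyword}
Abelian antipower; abelian power; unavoidable regularity; abelian complexity; uniformly recurrent word; paperfolding word.
\end{keyword}

\end{frontmatter}

\section{Introduction}

A recurring question in combinatorics on words is which regularities survive when the order of the letters inside a block is forgotten.

Recall that two words over an alphabet $\A$ are abelian equivalent if they have the same Parikh vector, that is, if each letter occurs equally often in both. The abelian complexity of an infinite word gives, for each $n$, the number of equivalence classes of its factors of length $n$. A word $u_1\cdots u_k$ made of $k$ nonempty blocks of equal length is an \emph{abelian $k$-power} if all the blocks are equivalent, and an \emph{abelian $k$-antipower} if no two of them are. The integer $k$ is called the order. For example, $01\cdot10\cdot01$ is an abelian $3$-power and $00\cdot10\cdot11$ is an abelian $3$-antipower. With equality in place of abelian equivalence one obtains ordinary powers and antipowers.

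Antipowers were introduced by Fici, Restivo, Silva and Zamboni~\cite{FRSZ}. They showed that an infinite word, over a finite or infinite alphabet, always has powers of all orders or antipowers of all orders. They also showed that if the word is aperiodic and uniformly recurrent (each factor occurs in all sufficiently long factors), then antipowers of all orders start at each position.

Abelian antipowers were introduced by Fici, Postic and Silva~\cite{FPS}, whose main theorem states that they occur with every order in every paperfolding word. Holub~\cite{Holub} had proved the same for abelian powers. The following question is Problem~1 of~\cite{FPS}.

\begin{problem}\label{prob}
Must an infinite word have abelian powers of all orders or abelian antipowers of all orders?
\end{problem}

The answer is positive for words with bounded abelian complexity, which have abelian powers of all orders by a theorem of Richomme, Saari and Zamboni~\cite{RSZ}. The general question is listed as open in the survey of Fici and Puzynina~\cite{FP}, and we know of no later progress on it. We solve it in a setting that contains both the ordinary and the abelian notions.

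\begin{definition}
Let $\phi$ be a morphism from $\A^*$ to a group. We call $\phi(u)$ the \emph{value} of the word $u$. A concatenation of $k$ nonempty words of equal length is a \emph{$\phi$-power of order $k$} if their values are all equal, and a \emph{$\phi$-antipower of order $k$} if their values are pairwise distinct. The \emph{$\phi$-complexity} of an infinite word gives, for each $n$, the number of values of its factors of length $n$.
\end{definition}

The natural morphism into the free abelian group on $\A$ gives the abelian notions, and the one into the free group gives the ordinary notions. For $\A\subseteq\Z$, the sum of the letters gives additive powers. The $t$-binomial equivalence of Rigo and Salimov~\cite{RS} is obtained by sending each letter $a$ to the unit $1+a$ of the ring of noncommutative polynomials truncated above degree $t$.

\begin{theorem}\label{thm:main}
For all $m,k\geq2$ there is an integer $N(m,k)$ such that, for every alphabet $\A$ and every morphism $\phi$ from $\A^*$ to a group, every word of length $N(m,k)$ contains a $\phi$-power of order $m$ or a $\phi$-antipower of order $k$. In particular, Problem~\ref{prob} has a positive answer over every alphabet.
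\end{theorem}

A word with $\phi$-antipowers of every order obviously has unbounded $\phi$-complexity. The converse fails for recurrent words: it is shown in~\cite{FPS} that the Sierpi\'nski word has unbounded abelian complexity and no $11$-antipower. We show that it holds for all uniformly recurrent words. This extends the main theorem of~\cite{FPS} from one family of words to a characterization.

\begin{theorem}\label{thm:ur}
Let $w$ be a uniformly recurrent word over a finite alphabet $\A$, and let $\phi$ be a morphism from $\A^*$ to a group. Then $w$ contains $\phi$-antipowers of every order if and only if its $\phi$-complexity is unbounded. In particular, $w$ contains abelian antipowers of every order if and only if its abelian complexity is unbounded.
\end{theorem}

In view of~\cite{FRSZ}, one may expect these antipowers to start at every position. This can fail at all positions at once.

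\begin{theorem}\label{thm:counter}
There is a uniformly recurrent binary word with unbounded abelian complexity in which, for each position, the abelian antipowers starting at that position have bounded order.
\end{theorem}

In paperfolding words, however, every position and almost every block length will do.

\begin{theorem}\label{thm:pap}
Let $\mathbf f$ be a paperfolding word, and fix $n\geq0$ and $k\geq2$. For all but $O(D/\sqrt{\log D})$ of the integers $1\leq d\leq D$, the factor $f_{n+1}\cdots f_{n+kd}$ is an abelian $k$-antipower.
\end{theorem}

Throughout the paper we write $w(a,b]=w_{a+1}\cdots w_b$, and we let $\phi(a,b)$ denote the value of this factor. The $2$-adic valuation of $n$ is denoted by $\nu(n)$.

\section{Arbitrary Words}

We use Gallai's theorem (see~\cite{GRS}) in the following form: for all $c$ and $M$ there is an $R$ such that every coloring of $\{1,\ldots,R\}^2$ with $c$ colors has a monochromatic subset
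\begin{equation}\label{eq:grid}
\{(n_0+ta,\,d_0+tb) : a,b\in\Z,\ |a|,|b|\leq M\},\qquad t\geq1.
\end{equation}
As in~\cite{FRSZ}, the color will be a pair of blocks that witnesses the failure of an antipower. Applying Gallai's theorem to such patterns of coincidences is a classical way to prove canonical versions of van der Waerden's theorem (see~\cite{DGPV,PR}). Here it leads to a functional equation in a group, from which we extract the factorization~(\ref{eq:split}).

For an integer $r\geq1$, we set
\begin{equation}\label{eq:vec}
q=r(r+1),\qquad \bu=(q,-q),\qquad \bv=(q,-r-1),\qquad \bz=(q,-r).
\end{equation}
The linear forms $a+b$, $a+rb$ and $a+(r+1)b$ in $(a,b)$ vanish at $\bu$, $\bv$ and $\bz$, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ be given by Gallai's theorem for $c=\binom k2$ and $M=(m+1)k^4$. Let $w$ be a word of length $(k+1)R$ with no $\phi$-antipower of order $k$. Set $S(x)=\phi(0,x)$, so that $\phi(x,y)=S(x)^{-1}S(y)$.

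Color each $(n,d)\in\{1,\ldots,R\}^2$ with a pair $0\leq i<j<k$ such that
\[\phi(n+id,\,n+(i+1)d)=\phi(n+jd,\,n+(j+1)d).\]
Take a set~(\ref{eq:grid}) of a single color $(i,j)$, and let $r=j-i$. For $p=(a,b)$ with $|a|,|b|\leq M/k$, the point $(n_0+t(a-ib),\,d_0+tb)$ belongs to this set. Let $A(p),B(p),C(p),D(p)$ be the elements
\[S\bigl(n_0+(i+h)d_0+t(a+hb)\bigr)\]
for $h=0,\,1,\,r,\,r+1$, respectively. The color of that point tells us that $A(p)^{-1}B(p)=C(p)^{-1}D(p)$, that is,
\[A(p)=B(p)D(p)^{-1}C(p).\]
The functions $B$, $C$ and $D$ are invariant under translation by $\bu$, $\bv$ and $\bz$, respectively. The invariance of $B$ gives
\begin{equation}\label{eq:elim}
A(p)^{-1}A(p+\bu)=C(p)^{-1}\,D(p)D(p+\bu)^{-1}\,C(p+\bu).
\end{equation}

Let $e=n_0+id_0$, and let $\delta(x)=\phi(e+xqt,\,e+(x+1)qt)$. Thus $\delta(0),\delta(1),\ldots$ are the values of consecutive blocks of length $qt$. We apply~(\ref{eq:elim}) to $p=x\bz+s\bv$, with $0\leq x\leq mk$ and $0\leq s<k$. This is allowed, since the coordinates of $p$ and $p+\bu$ are at most $q(m+1)k\leq M/k$ in absolute value. The left-hand side is $\delta(x+s)$. By the invariance of $C$ and $D$, we obtain
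\begin{equation}\label{eq:split}
\delta(x+s)=C(x\bz)^{-1}\,\mu(s)\,C(x\bz+\bu),\qquad\text{where }\mu(s)=D(s\bv)D(s\bv+\bu)^{-1}.
\end{equation}

Since $w$ has no $\phi$-antipower of order $k$, there are $0\leq s<s'<k$ with $\delta(s)=\delta(s')$. Taking $x=0$ in~(\ref{eq:split}) gives $\mu(s)=\mu(s')$. Then~(\ref{eq:split}) gives $\delta(x+s)=\delta(x+s')$ for all $0\leq x\leq mk$. So the sequence $\delta(s),\ldots,\delta(mk+s')$ has period $s'-s<k$. Grouping the corresponding blocks $s'-s$ at a time, we find a $\phi$-power of order $m$.
\end{proof}

\begin{remark}
Groups cannot be replaced by monoids, even commutative ones. Let $w_n=\nu(n)$, and let the value of a block be its largest letter. The largest letter of a factor occurs in it only once, so there is no power of order $2$. Now take six consecutive blocks of length $d$, with $2^h\leq d<2^{h+1}$. Each has value at least $h$, and together they cover at most two multiples of $2^{h+3}$. So at least four have their value in $\{h,h+1,h+2\}$, and there is no antipower of order $6$.
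\end{remark}

\begin{remark}
For ordinary powers and antipowers, a polynomial length is enough~\cite{FRSZ}. This is not so in Theorem~\ref{thm:main}, which contains van der Waerden's theorem. Given $\chi:\{0,\ldots,N\}\to\{0,1\}$, let $w_n=\chi(n)-\chi(n-1)$ and let $\phi$ be the sum. All factors have value $-1$, $0$ or $1$. Hence there is no $\phi$-antipower of order $4$, and a $\phi$-power of order $m\geq 2$ yields a monochromatic progression with $m+1$ terms. So $N(m,4)+1$ is at least the corresponding van der Waerden number.
\end{remark}

\section{Uniformly Recurrent Words}

Theorem~\ref{thm:ur} depends only on the set of factors of $w$. In its proof we may therefore take $w$ to be a uniformly recurrent word indexed by $\Z$, over a finite alphabet. We first treat abelian groups, and then reduce the general case to that one.

A set $E\subseteq\Z^e$ is \emph{thick} if it contains a translate of every finite set. It is \emph{syndetic} if $E+F=\Z^e$ for some finite $F$, and \emph{piecewise syndetic} if $E+F$ is thick for some finite $F$. A \emph{$K$-chain} is a finite set of integers whose consecutive elements differ by at most $K$. A subset of $\Z$ is piecewise syndetic exactly when, for some $K$, it contains arbitrarily long $K$-chains. We will often use \emph{Brown's lemma} (see~\cite{Brown} and~\cite[Section~4.4]{HS}): if a piecewise syndetic set is covered by finitely many sets, then one of them is piecewise syndetic.

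Glasner~\cite[Theorem~5.1]{Glasner} proved that if $T$ is a minimal homeomorphism of a compact metric space $X$, then the orbit closure of a point $(x,\ldots,x)\in X^{k+1}$ under the maps $T^n\times T^{n+d}\times\cdots\times T^{n+kd}$, $(n,d)\in\Z^2$, is minimal. A point of a minimal system returns to each of its neighborhoods along a syndetic set. For the shift on the orbit closure of $w$, this reads as follows.

\begin{lemma}[Glasner]\label{lem:glasner}
For all $k,\rho\geq1$, the following set is syndetic in $\Z^2$:
\[R_{k,\rho}=\{(n,d) : w_{n+hd+e}=w_e\text{ for all }0\leq h\leq k\text{ and }|e|\leq\rho\}.\]
\end{lemma}

\subsection{Abelian groups}

Given an integer-valued function $S$ and $0\leq i<j$, we set
\begin{equation}\label{eq:Lambda}
\Lambda_{i,j}(n,d)=S(n+(j+1)d)-S(n+jd)-S(n+(i+1)d)+S(n+id).
\end{equation}
The next lemma uses the standard method of repeated differences for linear functional equations. We write $\partial_hF(x)=F(x+h)-F(x)$.

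\begin{lemma}\label{lem:stab}
Let $S:\Z\to\Z$ be such that $\partial_1S$ is bounded. If $\Lambda_{i,j}$ is bounded on $\Z^2$ for some $i<j$, then $\partial_\ell S(x)-\partial_\ell S(0)$ is bounded independently of $\ell$ and $x$.
\end{lemma}

\begin{proof}
Suppose $|\Lambda_{i,j}|\leq C$. Let $r=j-i$, and use the notation~(\ref{eq:vec}). We have
\[\Lambda_{i,j}(a-ib,b)=S(a)-S(a+b)-S(a+rb)+S(a+(r+1)b).\]
Take successive differences of this function of $(a,b)$ along $e_1\bu$, $e_2\bv$ and $e_3\bz$, where $e_1,e_2,e_3\in\Z$. The last three terms disappear, so $|\partial_{qe_1}\partial_{qe_2}\partial_{qe_3}S(a)|\leq8C$.

Let $\ell$ and $x$ be multiples of $q$, and let $F=\partial_\ell S$. We have just shown that $|\partial_xF(0)-\partial_xF(hx)|\leq8C$ for all $h$. Averaging over $0\leq h<H$ gives
\[\left|\partial_xF(0)-\frac{F(Hx)-F(0)}{H}\right|\leq8C.\]
For fixed $\ell$ the function $F$ is bounded, so letting $H\to\infty$ gives $|\partial_\ell S(x)-\partial_\ell S(0)|\leq8C$. Finally, rounding arbitrary $\ell$ and $x$ to multiples of $q$ changes this quantity by a bounded amount.
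\end{proof}

The following proposition proves Theorem~\ref{thm:ur} for abelian groups, and hence for abelian antipowers. Its last condition will be needed for the general case.

\begin{proposition}\label{prop:ab}
Let $\psi$ be a morphism into an abelian group, and suppose that $w$ has unbounded $\psi$-complexity. Then for every $k\geq2$ there are $n\in\Z$ and $d\geq1$ such that $w(n,n+kd]$ is a $\psi$-antipower of order $k$ and $w_{n+hd+1}=w_1$ for $0\leq h\leq k$.
\end{proposition}

\begin{proof}
The values of the letters generate a product of a finite group and finitely many copies of $\Z$. The projection of $\psi$ to one of these copies has unbounded complexity, and an antipower for this projection is a $\psi$-antipower. So we may suppose that the group is $\Z$. Define $S:\Z\to\Z$ by $S(0)=0$ and $S(x)-S(x-1)=\psi(w_x)$.

We claim that, for $0\leq i<j<k$, the zero set of $\Lambda_{i,j}$ is not piecewise syndetic. Suppose that it is. Since $\Lambda_{i,j}$ has bounded increments in both variables, there is a constant $C$ such that $|\Lambda_{i,j}|\leq C$ on a thick set $\Theta$. Let $(a,b)\in\Z^2$ and $\rho>|a|+k|b|$. The set $\Theta\cap(\Theta-(a,b))$ is thick, so it meets the syndetic set $R_{k,\rho}$ at some point $(n,d)$. For $0\leq h\leq k$ we then have
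\[S(n+hd+a+hb)-S(n+hd)=S(a+hb),\]
and therefore
\[|\Lambda_{i,j}(a,b)|=|\Lambda_{i,j}(n+a,d+b)-\Lambda_{i,j}(n,d)|\leq2C.\]
So $\Lambda_{i,j}$ is bounded on $\Z^2$. By Lemma~\ref{lem:stab}, the $\psi$-complexity is bounded. This contradiction proves the claim.

The points of $R_{k,1}$ with $d\geq1$ form a piecewise syndetic set. By Brown's lemma and the claim, one of them lies outside all the zero sets. This point has the required properties.
\end{proof}

\subsection{All groups}

We will show that a word avoiding $\phi$-antipowers can be cut into pieces of bounded length whose values commute. We need two lemmas.

\begin{lemma}\label{lem:product}
Let $E\subseteq\Z^2$ be piecewise syndetic. There is a $K$ with the following property. For every $L$ there is a $K'$ such that $E$ contains products $X\times Y$, where $X$ is a $K$-chain with $L+1$ elements and $Y$ is an arbitrarily long $K'$-chain.
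\end{lemma}

\begin{proof}
Let $F$ be a finite set such that $E+F$ is thick. For each $h$, choose $p_h$ with $p_h+\{-h,\ldots,h\}^2\subseteq E+F$, and color each $p\in\{-h,\ldots,h\}^2$ with an $f\in F$ such that $p_h+p-f\in E$. A subsequence of these colorings converges pointwise to a coloring $\chi:\Z^2\to F$. Every finite set on which $\chi$ is constant has a translate in $E$.

By Brown's lemma, we can choose piecewise syndetic sets $Y_1\supseteq Y_2\supseteq\cdots$ in $\Z$ such that $\chi$ takes a single value $\chi'(x)$ on $\{x\}\times Y_x$. By the same lemma, there is a $K$ such that $\chi'$ is constant on arbitrarily long $K$-chains. If $X$ is such a chain with $L+1$ elements, then $\chi$ is constant on $X\times Y_{\max X}$. The set $Y_{\max X}$ contains arbitrarily long $K'$-chains $Y$ for some $K'$, and each $X\times Y$ has a translate in $E$.
\end{proof}

\begin{lemma}\label{lem:parse}
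For every finite set $U$ of nonempty words there is an integer $L_U$ such that, if $uv$ is a factor of $w$ with $u\in U^*$ and $|u|\geq L_U$, then $uv$ is a prefix of a word of $U^*$.
\end{lemma}

\begin{proof}
We use the usual argument on words of minimal rank. Take a finite deterministic automaton for $U^*$, and delete the states from which no final state can be reached. The words that can be read from the initial state $q_0$ are exactly the prefixes of words of $U^*$. Let $Q$ be the set of states, and call $|Q\cdot u|$ the rank of $u$. The rank of a word is at most that of any of its factors. By uniform recurrence, there is an $L_U$ such that every factor of $w$ of length at least $L_U$ has the minimum rank among factors of $w$. If $uv$ could not be read from $q_0$, then $v$ could not be read from the state $q_0\cdot u\in Q\cdot u$. So $uv$ would have smaller rank than $u$, which is impossible.
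\end{proof}

\begin{proposition}\label{prop:commute}
Suppose that $w$ has no $\phi$-antipower of order $k$. Then there is a finite set $V$ of nonempty words, with pairwise commuting values, such that $V^*$ contains arbitrarily long factors of $w$.
\end{proposition}

\begin{proof}
Consider the set
\[E=\{(x,y)\in\Z^2 : x<y,\ \phi(x,y)=\phi(y,2y-x)\}.\]
Let $N=N(2,k)$. For $n\in\Z$ and $d\geq1$, regard $w(n,n+Nd]$ as a word of length $N$ whose letters are blocks of length $d$. Theorem~\ref{thm:main} gives $0\leq i<j\leq N$ with $(n+id,n+jd)\in E$. By Brown's lemma, one pair $(i,j)$ works for a piecewise syndetic set of points $(n,d)$. The map $(n,d)\mapsto(n+id,n+jd)$ is an isomorphism onto a subgroup of finite index of $\Z^2$, so $E$ is piecewise syndetic.

Let $K$ be given by Lemma~\ref{lem:product}. Fix $L\geq1$ with $L\geq L_U$ for every set $U$ of nonempty words of length at most $K$, and let $K'$ correspond to $L$. Consider a product $X\times Y\subseteq E$ given by that lemma, with $X=\{x_0<\cdots<x_L\}$. Note that $y>x_L$ for all $y\in Y$. Let
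\[U=\{w(x_{i-1},x_i] : 1\leq i\leq L\},\]
and let $H$ be the group generated by $\phi(U)$. It is also generated by the elements $p_i=\phi(x_0,x_i)$, $1\leq i\leq L$.

Let $y\in Y$. By Lemma~\ref{lem:parse}, we can write $w(x_0,y]=u_yf_y$ with $u_y\in U^*$ and $|f_y|<K$. Set $g_y=\phi(x_0,y)$ and $s_i(y)=\phi(2y-x_i,2y-x_0)$. Since $(x_0,y)$ and $(x_i,y)$ belong to $E$,
\[g_y=\phi(y,2y-x_0)=\phi(y,2y-x_i)\,s_i(y)=\phi(x_i,y)\,s_i(y)=p_i^{-1}g_y\,s_i(y).\]
In other words,
\begin{equation}\label{eq:conj}
g_y^{-1}p_i\,g_y=s_i(y).
\end{equation}
Give $y$ the color $(f_y,s_1(y),\ldots,s_L(y))$. Each $s_i(y)$ is the value of a word of length at most $KL$. So the colors lie in a finite set that does not depend on $X$ and $Y$.

Suppose that $y$ and $y'$ have the same color. By~(\ref{eq:conj}), the element $g_{y'}g_y^{-1}$ commutes with every $p_i$. Since $f_y=f_{y'}$, it also equals $\phi(u_{y'})\phi(u_y)^{-1}\in H$. Hence it lies in the center $Z$ of $H$. Therefore, if $y_0<y_1<\cdots$ all have the same color, then $g_{y_h}\in Zg_{y_0}$ for all $h$, and the elements
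\[\phi(y_h,y_{h+1})=g_{y_h}^{-1}g_{y_{h+1}}\]
all lie in the abelian group $g_{y_0}^{-1}Zg_{y_0}$.

Now take a sequence of such products with $|Y|\to\infty$. Place translates of the colored $K'$-chains $Y$ one after another in $\Z$, with the gaps between them tending to infinity. Their union is piecewise syndetic, so it contains arbitrarily long monochromatic $K''$-chains for some $K''$. Every sufficiently long one lies in a single translate, and thus gives a monochromatic $K''$-chain $y_0<y_1<\cdots$ in one of the sets $Y$. The words $w(y_h,y_{h+1}]$ have commuting values and length at most $K''$. There are finitely many sets of words of length at most $K''$, so the same set $V$ arises from arbitrarily long chains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ur}]
Suppose that $w$ has no $\phi$-antipower of order $k$. We must show that its $\phi$-complexity is bounded.

Let $V$ be as in Proposition~\ref{prop:commute}. Introduce new letters $(v,i)$, for $v\in V$ and $1\leq i\leq|v|$. Let $\hat V$ be the set of words $(v,1)\cdots(v,|v|)$, and let $\pi$ send $(v,i)$ to the $i$-th letter of $v$. Consider the bi-infinite concatenations of words of $\hat V$ whose image under $\pi$ has only factors of $w$. They form a closed shift-invariant set, which is nonempty by compactness. So this set contains a uniformly recurrent word $\hat w$, which we shift so that $\hat w_1$ has the form $(v,1)$. As $w$ is uniformly recurrent, $\pi(\hat w)$ has the same factors as $w$.

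Let $\psi$ send $(v,1)$ to $\phi(v)$, and every other letter to the identity. Then $\psi$ takes its values in an abelian group, and it agrees with $\phi\circ\pi$ on $\hat V^*$. Suppose that $\hat w$ has unbounded $\psi$-complexity. Proposition~\ref{prop:ab} then gives a $\psi$-antipower of order $k$ in which every block begins with the letter $\hat w_1$ and is followed by that letter. Its blocks belong to $\hat V^*$, so its image under $\pi$ is a $\phi$-antipower of order $k$ in $w$, a contradiction.

Hence $\hat w$ has bounded $\psi$-complexity. Let $\ell$ be the largest length of a word of $V$. Every factor of $\hat w$ of length at least $\ell$ can be written $sup$, with $u\in\hat V^*$ and $|s|,|p|<\ell$. The value
\[\phi(\pi(sup))=\phi(\pi(s))\,\psi(u)\,\phi(\pi(p))\]
is determined by $s$, $p$ and $\psi(sup)$. So the $\phi$-complexity of $w$ is bounded.
\end{proof}

\begin{remark}
Theorem~\ref{thm:ur} does not extend to infinite alphabets. The word $w_n=\nu(n+1)-\nu(n)$, $n\geq1$, is uniformly recurrent and has infinite $\phi$-complexity when $\phi$ is the sum. Eight consecutive blocks of length $d$ have values $\nu(a+(h+1)d)-\nu(a+hd)$, $0\leq h<8$, for some $a\geq1$. If $\nu(a)<\nu(d)$, these are all zero. Otherwise two indices $h$ satisfy $\nu(a+hd)=\nu(d)+1$, and both give the value $-1$.
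\end{remark}

\subsection{Prescribed positions}

We now return to words indexed by the positive integers. We build a word in which the excess of $1$'s in the prefix of length $x$ is unbounded, but changes little when $x$ is dilated by a small ratio about a fixed center.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We define primes $q_1<q_2<\cdots$ and functions $\eta_m:\Z\to[0,\infty)$ of period $q_m$ by induction. Set
\[A_m=\sum_{l<m}\max\eta_l,\qquad k_m=\lceil2A_m\rceil+5.\]
For a prime $q>k_m$, consider the graph on $\Z/q\Z$ with the edges $\{x,x+1\}$ and the edges
\[\{n+id,\ n+(i+1)d\},\qquad 0\leq n\leq m,\quad 1\leq i<k_m,\quad d\in\Z/q\Z.\]
It is connected. Since $i$ and $i+1$ are invertible modulo $q$, its degrees are at most $2+2(m+1)k_m$, whatever $q$ is. So we can choose $q=q_m$ so large that some vertex is at distance at least $m2^{m+2}$ from $0$. Let $\eta_m(x)$ be $2^{-m-2}$ times the distance from $0$ to $x$. Then $\eta_m(0)=0$, $\max\eta_m\geq m$, and $\eta_m$ changes by at most $2^{-m-2}$ along each edge.

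The series $\eta=\sum_{m\geq1}\eta_m$ converges, because $\eta_m(x)\leq2^{-m-2}|x|$. Since each $\eta_m$ is bounded, the same inequality gives $\eta(x)/x\to0$ as $x\to\infty$. Moreover, $|\eta(x+1)-\eta(x)|\leq1/4$. Choose a real $\theta$ such that $F(x)=\theta+x/2+\eta(x)$ is not an integer for any $x\in\Z$, and define
\[w_x=\lfloor F(x)\rfloor-\lfloor F(x-1)\rfloor\in\{0,1\},\qquad x\geq1.\]
The number of $1$'s in $w(a,b]$ differs from $(b-a)/2+\eta(b)-\eta(a)$ by less than $1$.

We first bound the order of the abelian antipowers starting at position $n+1$. Let $m=\max(n,1)$, $d\geq1$ and $1\leq i<k_m$. For every $l\geq m$, the points $n+id$ and $n+(i+1)d$ are equal or adjacent in the $l$-th graph. Hence the number of $1$'s in $w(n+id,n+(i+1)d]$ differs from $d/2$ by at most $A_m+5/4$. This leaves at most $2A_m+7/2<k_m-1$ possibilities, so two of these $k_m-1$ blocks are abelian equivalent. Thus no abelian $k_m$-antipower starts at position $n+1$.

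Next, given $m$, take $x\geq1$ with $\eta(x)\geq m$. Since $\eta(hx)/h\to0$, there is an $h\geq0$ with $\eta((h+1)x)-\eta(hx)\leq1$. The numbers of $1$'s in $w(0,x]$ and $w(hx,(h+1)x]$ differ by more than $m-3$, and a sliding window of length $x$ takes all the intermediate values. So the abelian complexity is unbounded.

Uniform recurrence follows from the classical argument for group extensions (see~\cite[Chapter~1]{Furstenberg}). Addition of $1$ on $\Omega=\prod_m\Z/q_m\Z$ is minimal, by the Chinese remainder theorem. The function
\[g(\omega)=\frac12+\sum_{m\geq1}\bigl(\eta_m(\omega_m+1)-\eta_m(\omega_m)\bigr)\]
is continuous on $\Omega$. Let $T(\omega,y)=(\omega+1,\,y+g(\omega))$ on $\Omega\times\R/\Z$. A minimal subset for $T$ projects onto $\Omega$, and the translations of the second coordinate commute with $T$. So every point lies in a minimal subset. In particular, $(0,\theta)$ returns to each of its neighborhoods with bounded gaps.

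Associate with $(\omega,y)$ the word whose $x$-th letter is $\lfloor y+g_x(\omega)\rfloor-\lfloor y+g_{x-1}(\omega)\rfloor$, where $g_x(\omega)=\sum_{0\leq h<x}g(\omega+h)$. The word associated with $T^n(0,\theta)$ is $w_{n+1}w_{n+2}\cdots$. Since no $F(x)$ is an integer, the prefix of any given length is constant on a neighborhood of $(0,\theta)$. Hence every prefix of $w$ occurs with bounded gaps.
\end{proof}

\section{Paperfolding Words}

We write paperfolding words over $\{1,-1\}$, as in~\cite{Holub}. The paperfolding word $\mathbf f$ with instructions $b_0,b_1,\ldots\in\{1,-1\}$ is given by $f_x=(-1)^yb_\kappa$ for $x=2^\kappa(2y+1)$. In particular,
\begin{equation}\label{eq:flip}
f_{x+2^{\nu(x)+1}h}=(-1)^hf_x\qquad(h\geq0).
\end{equation}
Let $S(x)=f_1+\cdots+f_x$, and define $\Lambda_{i,j}$ by~(\ref{eq:Lambda}). The factor $\mathbf f(n,n+kd]$ is an abelian $k$-antipower exactly when $\Lambda_{i,j}(n,d)\neq0$ for all $0\leq i<j<k$.

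The positions of valuation $\kappa$ contribute $b_\kappa$ to $S(x)$ if $\lfloor x/2^\kappa\rfloor\equiv1,2\pmod4$, and $0$ otherwise. So $S(x)$ is the sum of the $b_\kappa$ for which the binary digits of $x$ in places $\kappa$ and $\kappa+1$ differ. It follows that
\begin{equation}\label{eq:add}
S(x+2^ty)=S(x)+S(2^ty)\qquad\text{if }t\geq1,\ 0\leq x<2^{t-1},\ y\geq0.
\end{equation}
This is a variant of Holub's Additivity Lemma~\cite{Holub}, on which the proof in~\cite{FPS} also rests.

\begin{lemma}\label{lem:nonzero}
Let $0\leq i<j<k$ and $2^s>k^2$. For every $t\geq0$ there is an integer $1\leq c_t\leq2^{s+2}$ such that $\Lambda_{i,j}(0,2^tc_t)\neq0$.
\end{lemma}

\begin{proof}
Collecting terms in~(\ref{eq:Lambda}), write $\lambda(c)=\Lambda_{i,j}(0,2^tc)=\sum_{h=1}^{j+1}\alpha_hS(2^thc)$. Let $p$ be the odd element of $\{j,j+1\}$. Then $\alpha_p\in\{1,-1,-2\}$. Choose $0\leq c<2^{s+1}$ with $pc+1\equiv2^s\pmod{2^{s+1}}$. We show that
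\begin{equation}\label{eq:diff}
\lambda(c+1)-\lambda(c)=\sum_{h=1}^{j+1}\alpha_h\sum_{2^thc<x\leq2^th(c+1)}f_x
\end{equation}
changes when $c$ is replaced by $c+2^{s+1}$.

The replacement moves each position $x$ of the $h$-th inner sum by $2^{t+s+1}h$. By~(\ref{eq:flip}), the letter can change only if $2^{t+s}$ divides $x$. In that case $x=2^t(hc+e)$, with $1\leq e\leq h$ and $2^s\mid hc+e$. Multiplying by $p$, we get $2^s\mid pe-h$. Since $|pe-h|<k^2$, this forces $h=pe$.

For $(h,e)=(p,1)$ we have $\nu(x)=t+s$, so the letter changes sign, and this changes~(\ref{eq:diff}) by $\pm2\alpha_p$. Since $h\leq p+1$, the only other possibility is $p=1$ and $(h,e)=(2,2)$. In that case $(i,j)=(0,1)$, $\alpha_1=-2$ and $\alpha_2=1$, so the second change cannot cancel the first.

Thus $\lambda$ is not identically zero on $\{0,\ldots,2^{s+2}\}$. As $\lambda(0)=0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pap}]
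Fix $0\leq i<j<k$ and write $\Lambda=\Lambda_{i,j}$. Choose $d$ uniformly in $\{0,\ldots,2^J-1\}$. It suffices to prove that $\Lambda(n,d)=0$ with probability $O(J^{-1/2})$.

Let $s$ and $c_t$ be as in Lemma~\ref{lem:nonzero}. Choose $\beta$ with $2^{\beta-1}\geq k+1$, and set $\ell=2\beta+s+3$. A \emph{window} is a set of binary places $\{a\ell,\ldots,(a+1)\ell-1\}$, where $a\geq0$, $2^{a\ell}>n$ and $(a+1)\ell\leq J$. For such a window put $t=a\ell+\beta$ and $t'=(a+1)\ell$. We call the window \emph{free} if
\[d=d_0+\epsilon\,2^tc_t+2^{t'}d_1,\qquad\text{with }0\leq d_0<2^{a\ell},\quad\epsilon\in\{0,1\},\quad d_1\geq0.\]
This says that the digits of $d$ in the window form one of two given patterns. So the windows are free independently, each with probability $2^{1-\ell}$. There are $J/\ell-O(1)$ windows. By Chebyshev's inequality, the number $\tau$ of free windows is at least $2^{-\ell}J/\ell$ except with probability $O(1/J)$.

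For a free window and $0\leq h\leq k$, we have $n+hd_0<2^{t-1}$ and $n+hd_0+h2^tc_t<2^{t'-1}$. Applying~(\ref{eq:add}) twice to each term of $\Lambda$ gives
\[\Lambda(n,d)=\Lambda(n,d_0)+\epsilon\,\Lambda(0,2^tc_t)+\Lambda(0,2^{t'}d_1).\]
So switching $\epsilon$ from $0$ to $1$ changes $\Lambda(n,d)$ by a nonzero amount that does not depend on the other digits.

Now condition on the set of free windows and on all digits outside them. Then $\Lambda(n,d)$ is an affine function of $\tau$ independent uniform bits, each with a nonzero coefficient. By Erd\H{o}s's form of the Littlewood--Offord lemma~\cite{Erdos}, such a function vanishes with probability at most $2^{-\tau}\binom{\tau}{\lfloor\tau/2\rfloor}$. This is $O(J^{-1/2})$ when $\tau\geq2^{-\ell}J/\ell$, as required.
\end{proof}

\end{document}
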